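\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ainv}{\mathcal A_N^{inv}}
\newcommand{\Ad}{\mathcal A_{N,d}^{inv}}
\newcommand{\Af}{\mathcal A_{N,f}^{inv}}
\newcommand{\Greal}{\Gamma_N^{\mathrm{real}}}
\newcommand{\Gsub}{\Gamma_N^{\mathrm{sub}}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title[Global NLS flows by two vanishing lemmas]{Global flows for the cubic
nonlinear Schr\"odinger equation with non-decaying data: a proof by two
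vanishing lemmas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Kotani, Wang, Xu and Zhang constructed global group actions for the defocusing
and focusing nonlinear Schr\"odinger hierarchies on classes containing
$W^{2N+1,\infty}(\R)$, and deduced global well-posedness of the cubic equation
in $M^5_{\infty,1}(\R)$. We give a short, self-contained proof of these three
theorems, with the same classes and the same regularity. The Toeplitz operators
of the construction are Fredholm of index zero, and we show directly that their
kernels are trivial. In the focusing case a kernel vector would force the
operator to be onto. In the defocusing case it would produce a function with
nonnegative real part on a half-plane that is negative high on the imaginary
axis. Liouville's theorem then replaces inverse spectral theory. No regularized
determinants, rational approximation of the group, or Borg--Marchenko theorems
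are used.
\end{abstract}
\maketitle

\section{Introduction}
The cubic nonlinear Schr\"odinger equation (NLS) governs the envelope of a
weakly nonlinear wave train, and such a train need not be localized. We study
\begin{equation}\label{nls}
 i\partial_tq=-\tfrac12\partial_x^2q+\kappa|q|^2q,\qquad q(0,\cdot)=q_0,
 \qquad (t,x)\in\R^2,
\end{equation}
for data without decay, in the defocusing case $\kappa=1$ and the focusing case
$\kappa=-1$. Mass and energy are then infinite and give no a priori bound.
Kotani, Wang, Xu and Zhang \cite{KWXZ} overcame this by a spectral
construction. The three theorems below are theirs; the purpose of this paper is
a simpler proof.

\subsection{Global spectral flows}
Fix $N\ge1$. Section~\ref{s:data} recalls from \cite{KWXZ} the classes of
potentials $\mathcal Q_{N,d}$ and $\mathcal Q_{N,f}$, the multiplier group
$\Greal$, and its subgroup $\Gsub=\{e^{ih}:h\in\R[z],\ \deg h\le N\}$. A
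potential is represented by a matrix symbol on a contour, and the
transformations $\mathrm{dNLS}(g)$ and $\mathrm{fNLS}(g)$ multiply that symbol
by $\operatorname{diag}(g,g^{-1})$. The index $\alpha=d$ goes with $\kappa=1$,
and $\alpha=f$ with $\kappa=-1$.

\begin{theorem}\label{t1}
The potential $\alpha\mathrm{NLS}(g)q$ depends neither on the symbol
representing $q$ nor on the contour. The maps $\mathrm{dNLS}(g)$ form an action
of $\Greal$ on $\mathcal Q_{N,d}$, and the maps $\mathrm{fNLS}(g)$ form an
action of $\Gsub$ on $\mathcal Q_{N,f}$. If $N\ge2$ and
$q_0\in\mathcal Q_{N,\alpha}$, then
$q(t,\cdot)=\alpha\mathrm{NLS}(e^{itz^2})q_0$ is a classical solution of
\eqref{nls}, and $\partial_x^j\partial_t^kq$ exists and is continuous on $\R^2$
whenever $j+2k\le N$.
\end{theorem}

\begin{theorem}\label{t2}
$W^{2N+1,\infty}(\R)\subset\mathcal Q_{N,d}\cap\mathcal Q_{N,f}$.
\end{theorem}

\subsection{Well-posedness in a non-decaying phase space}
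Let $\Box_k$ be the Fourier multiplier with symbol $\chi(\xi-k)$, where
$\chi\in C_c^\infty((-1,1))$ is real and even and its integer translates sum to
one. Write $\br z=(1+|z|^2)^{1/2}$. The modulation space
$X_s=M^s_{\infty,1}(\R)$ has the norm
$\norm f_s=\sum_{k\in\mathbb Z}\br k^s\norm{\Box_kf}_\infty$.

\begin{theorem}\label{t3}
Let $\kappa=\pm1$ and $s\ge5$. Each $q_0\in X_s$ gives a global classical
solution $q(t)=\Phi_t(q_0)$ of \eqref{nls} in $C(\R;X_s)\cap C^1(\R;X_{s-2})$.
It is the only classical solution for which $q$ and $q_x$ are bounded on finite
time strips. For $|t|\le T$ and $\norm{q_0}_s,\norm{p_0}_s\le R$,
\[
 \norm{\Phi_t(q_0)}_s\le K,\qquad
 \norm{\Phi_t(q_0)-\Phi_t(p_0)}_s\le K\norm{q_0-p_0}_s,
\]
with $K=K(s,T,R)<\infty$. The $\Phi_t$ form a continuous group commuting with
translations. If $q_0\in C_b^\infty(\R)$, then
$q\in C^\infty(\R;C_b^\infty(\R))$, and $q$ depends continuously on $q_0$ in
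the Fr\'echet topology.
\end{theorem}

The further consequences drawn in \cite{KWXZ}, on sum spaces, almost
periodicity and spectra, are not reproved here.

\subsection{Background and comparison}
Equation \eqref{nls} is integrable \cite{ZS}, and for decaying data it is
globally well posed in $H^s(\R)$, $s>-1/2$ \cite{HKV}. The problem for bounded
data is discussed in \cite{DSS}. The construction of \cite{KWXZ} adapts
Kotani's version \cite{Ko} of the Sato--Segal--Wilson theory \cite{SW}; see
\cite{KKZ} for a recent KdV counterpart. Klaus \cite{Kl} has proved defocusing
global well-posedness in $X_0$, which is a larger space than $X_5$, by means of
a positive conserved density. His argument does not cover the focusing sign or
the group actions. For those, the only earlier proof known to us is that of
\cite{KWXZ}.

That proof obtains invertibility of the Toeplitz operators from the positivity
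of a regularized determinant, the tau-function. It computes the tau-function
for rational multipliers, proves a cocycle identity, and approximates $e^{ih}$
by rational functions. It then identifies potentials through inverse spectral
theorems, in particular that of \cite{FKRS}, and imports the Weyl asymptotics
of Zhang \cite{Zh}. We use none of these results.

Solving a factorization problem by the Fredholm alternative and a vanishing
lemma is a classical strategy; see Zhou \cite{Zhou}, and Bilman and Miller
\cite{BM} for a contour enclosing the spectral singularities. That a compact
reality condition makes the Birkhoff factorization global is known for loop
groups \cite{Br}. Our focusing lemma is an analogue for unbounded contours and
bounded measurable symbols, in the spirit of Coburn's lemma \cite{Co}.

Several auxiliary steps come from \cite{KWXZ} and are reproved in the form we
need: Lemmas~\ref{l:factor}, \ref{l:contour}, \ref{l:schur} and~\ref{l:unique},
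the inversion of canonical symbols, the first step of
Proposition~\ref{p:indep}, and the scheme of Section~\ref{s:global}.
Lemma~\ref{l:lax} is the usual dressing computation \cite{SW}.
Lemma~\ref{l:weyl} is a version of Zhang's asymptotics. We keep his contraction
argument, but replace his iterated diagonalization by one standard Riccati
identity, which also appears in \cite{Kl}.

\subsection{Proof strategy and organization}
Section~\ref{s:spectral} treats both signs together and reduces
Theorems~\ref{t1} and~\ref{t2} to the invertibility of Toeplitz operators. It
rests on two observations. If invertibility fails, there is a kernel vector
whose exterior part has a nonzero $1/z$ coefficient. If it holds, the group
acts through right multiplication by an entire or rational matrix, which
Liouville's theorem determines uniquely. Sections~\ref{s:def} and~\ref{s:foc}
exclude the kernel vector for the two signs. Section~\ref{s:global} deduces
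Theorem~\ref{t3} using Montel's theorem. The focusing results do not depend on
Section~\ref{s:def}.

\section{Spectral construction and group action}\label{s:spectral}

\subsection{Contours and spectral data}\label{s:data}
A contour $C=\{x\pm i\omega(x):x\in\R\}$ is \emph{admissible} if $\omega$ is
smooth, $\omega'$ is bounded, and $\omega(x)\asymp\br x^{1-N}$. It is oriented
as the boundary of the strip $D_+=\{|\Im z|<\omega(\Re z)\}$, whose exterior is
$D_-$. We write $\Pi=\{|\Im z|\ge L\}$, with $L>\sup\omega$ for each contour in
use. Let $H_0$ and $H_-$ be the closures in $L^2=L^2(C;\C^2)$ of the
square-integrable rational functions with poles in $D_-$ and in $D_+$,
respectively. Matrices are treated column by column.

We take as known the Hardy space facts on which the definitions of \cite{KWXZ}
rest (see \cite{Da}). The Cauchy integrals
\[
 \pp_\pm f(z)=\pm\frac1{2\pi i}\int_C\frac{f(\lambda)}{\lambda-z}\,d\lambda,
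 \qquad z\in D_\pm,
\]
give the bounded projections of $L^2=H_0\oplus H_-$, and bounded analytic
functions on $D_+$ and $D_-$ multiply $H_0$ and $H_-$, respectively. The
Cauchy--Schwarz inequality and the expansion of the kernel give
\begin{gather}
 |\pp_\pm f(z)|\lesssim\norm f_{L^2}\operatorname{dist}(z,C)^{-1/2},
 \label{point}\\
 \pp_-f=\sum_{j=1}^k\frac{z^{-j}}{2\pi i}\int_C\lambda^{j-1}f\,d\lambda
 +z^{-k}\pp_-(\lambda^kf)\qquad\text{if }\lambda^kf\in L^2.\label{expand}
\end{gather}
Write $f\equiv f'$ when $f-f'\in H_-$. For $\zeta\in D_-$ and
$\varphi\in\C^2+H_-$,
\begin{equation}\label{pole}
 \frac{\varphi}{z-\zeta}\equiv\frac{\varphi(\zeta)}{z-\zeta}.
\end{equation}

Fix $z_0\in D_-$ and give $H_n=(z-z_0)^nH_0$ the norm of $\br z^nL^2$.
Approximating $u\in H_n$ by $(1+i\epsilon z)^{-n}u\in H_0$ shows that $H_0$ is
dense in $H_n$ and that $H_n\cap L^2=H_0$. In particular $H_n\cap H_-=\{0\}$.
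The \emph{simple fractions} $c/(z-\zeta)$, with $c\in\C^2$ and $\zeta\in D_-$,
span a dense subspace of $H_n$. By analyticity in $\zeta$, those with large
$|\Im\zeta|$ already do so.

A \emph{symbol} on $C$ is a function $A=A_++E:C\to GL(2,\C)$, where $A_+$ is
bounded and analytic in $D_+$ and $z^{N+2}E$ is bounded. Its Toeplitz operator
on $H_n$, $1\le n\le N+1$, is $T(A)u=A_+u+\pp_+(Eu)$. Thus, for $u,p\in H_n$,
\begin{equation}\label{char}
 T(A)u=p\iff Au\equiv p.
\end{equation}
Let $\Ainv(C)$ be the set of symbols for which $T(A)$ is invertible on all
these spaces. For such a symbol put $U_A=T(A)^{-1}I\in H_1$ and
$F_A=AU_A=I+\pp_-(EU_A)$. By \eqref{expand},
\begin{equation}\label{coef}
 F_A=I+\sum_{k=1}^{N+1}F_kz^{-k}+z^{-N-1}\Psi,\qquad
 F_k=F_k(A)=\frac1{2\pi i}\int_C\lambda^{k-1}EU_A\,d\lambda,
\end{equation}
with $\Psi\in H_-$. Hence $F_A=I+F_1/z+O(z^{-2})$ on $\Pi$.

For functions of $z$ put $\bar f(z)=\overline{f(\bar z)}$. A matrix function is
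\emph{$\kappa$-real} if it has the form
$\left(\begin{smallmatrix}a&b\\ \kappa\bar b&\bar a\end{smallmatrix}\right)$.
Equivalently, it commutes with the antilinear map
\[
 J(f_1,f_2)=(\bar f_2,\kappa\bar f_1),\qquad J^2=\kappa,
\]
which preserves $H_n$ and $H_-$.

The group $\Greal(C)$ consists of the functions $g=re^{ih}$, where
$e^{ih}\in\Gsub$ and $r$ is rational, satisfies $r\bar r=1$, and has no zero or
pole in $\overline{D_+}$. The matrix $G(g)=\operatorname{diag}(g,g^{-1})$ is
then $\kappa$-real, and $G(g)^{\pm1}$ are bounded on $D_+$. The union $\Greal$
of these groups over all admissible contours is generated by $\Gsub$ and the
factors
\[
 r_\zeta(z)=\frac\zeta{\bar\zeta}\,\frac{z-\bar\zeta}{z-\zeta},\qquad
 \zeta\notin\R.
\]

The class $\Af$ consists of the $(-1)$-real elements of $\Ainv(C)$, for all
admissible $C$. The class $\Ad$ consists of the $A$ with three properties.
\begin{enumerate}
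\item[(i)] $A$ is $1$-real.
\item[(ii)] For some admissible $C$, the function $A$ is holomorphic on
$\overline{D_+}\setminus\R$, with values in $GL(2,\C)$, and there is a bounded
analytic $A_+$ on $D_+$ such that, for every admissible
$\widetilde C\subset\overline{D_+}$, we have $A\in\Ainv(\widetilde C)$ and
$z^{N+2}(A-A_+)$ is bounded on $\overline{D_+}\setminus\widetilde D_+$. These
contours $\widetilde C$ are called \emph{compatible} with $A$.
\item[(iii)] For all $\zeta\notin\R$,
$\tau_A(r_\zeta):=\det\bigl(G(r_\zeta)^{-1}T(G(r_\zeta)A)T(A)^{-1}\bigr)\ge0$.
\end{enumerate}
In (iii) one uses a compatible contour with $\zeta\in D_-$; we shall see that
this is a $2\times2$ determinant. Finally, with $e_x(z)=e^{ixz}$,
\[
 q_A(x)=2F_1(G(e_x)A)_{21},\qquad
 \mathcal Q_{N,\alpha}=\{q_A:A\in\mathcal A_{N,\alpha}^{inv}\},\qquad
 \alpha\mathrm{NLS}(g)q_A=q_{G(g)A}.
\]
That these formulas make sense is part of Theorem~\ref{t1}.

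\begin{lemma}\label{l:factor}
Let $A\in\Ainv(C)$. Then $F_A(\zeta)$ is invertible for $\zeta\in D_-$, and
\begin{equation}\label{inv}
 T(A)^{-1}\frac c{z-\zeta}=\frac{U_AF_A(\zeta)^{-1}c}{z-\zeta}.
\end{equation}
If $A$ is $\kappa$-real, so is $F_A$.
\end{lemma}
\begin{proof}
By \eqref{pole} and \eqref{char}, $T(A)$ maps $U_Ac/(z-\zeta)$ to
$F_A(\zeta)c/(z-\zeta)$. If $F_A(\zeta)c=0$, then $U_Ac=0$, and so
$c=T(A)U_Ac=0$. This proves \eqref{inv}. If $A$ commutes with $J$, then so does
$T(A)$ by \eqref{char}, and hence so do $U_A$ and $F_A$.
\end{proof}

\subsection{The Fredholm alternative}
\begin{lemma}\label{l:fred}
Let $A\in\Ainv(C)$, $g\in\Greal(C)$ and $G=G(g)$. Then $T(GA)$ is Fredholm of
index zero on $H_n$, $1\le n\le N+1$. If $GA\notin\Ainv(C)$, there are
$u\in H_1$ and $c\in\C^2\setminus\{0\}$ such that
\begin{equation}\label{kernel}
 \varphi:=GAu\in H_-,\qquad \varphi=c/z+O(z^{-2})\quad\text{on }\Pi.
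\end{equation}
\end{lemma}
\begin{proof}
We have $G^{-1}T(GA)=T(A)+K$, where $K=G^{-1}[\pp_+,G]E$ maps $H_n$ into $H_0$
and has the integral kernel
\begin{equation}\label{K}
 \frac1{2\pi i}\,\frac{G(z)^{-1}G(\lambda)-I}{\lambda-z}\,E(\lambda).
\end{equation}
The commutator is bounded on $L^2$, and $1\le n\le N+1$. Cutting the kernel off
to $|z|,|\lambda|\le\rho$ therefore changes $K$ by $O(1/\rho)$ in the operator
norm of $\br z^nL^2$. What remains is a bounded kernel on a compact set. So $K$
is compact, and the first assertion follows.

If $GA\notin\Ainv(C)$, the kernel $\mathcal N$ of $T(GA)$ in $H_{N+1}$ is
nonzero and finite dimensional. Each $u\in\mathcal N$ equals $-T(A)^{-1}Ku$ and
so lies in $H_1$. By \eqref{expand}, $\varphi=\pp_-(GEu)$ satisfies
\eqref{kernel} with some $c$, and $z\varphi\equiv c$. If $c=0$, then
$zu\in H_2$ and $GAzu\equiv0$, so $zu\in\mathcal N$. This cannot happen for
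every $u\in\mathcal N$, because the multiples $z^ju$ of a nonzero function are
linearly independent.
\end{proof}

\begin{lemma}\label{l:cont}
Let $G^\nu=G(e^{ih^\nu})$ and $G=G(e^{ih})$, where $h^\nu\to h$ among real
polynomials of degree at most $N$. Let $A^\nu$, $A$ be symbols on $C$ such that
$A_+^\nu\to A_+$ uniformly, $E^\nu\to E$ locally uniformly, and $z^{N+2}E^\nu$
is uniformly bounded. If $G^\nu A^\nu,GA\in\Ainv(C)$, then
$T(G^\nu A^\nu)^{-1}\to T(GA)^{-1}$ strongly on $H_n$, and
$F_k(G^\nu A^\nu)\to F_k(GA)$, for $1\le n,k\le N+1$.
\end{lemma}
\begin{proof}
Since $z^n(E^\nu-E)\to0$ uniformly, $T(A^\nu)\to T(A)$ in norm. The truncated
kernels \eqref{K} converge uniformly, and the truncation error is uniform in
$\nu$. Hence $(G^\nu)^{-1}T(G^\nu A^\nu)$ converges in norm, and so does its
inverse. As $(G^\nu)^{-1}\to G^{-1}$ strongly, the first claim follows. In
\eqref{coef}, $U_{G^\nu A^\nu}$ converges in $H_1$ and $\lambda^kG^\nu E^\nu$
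converges in $L^2$, which gives the second.
\end{proof}

\subsection{Derivation of the equation}
Call a symbol $A$ on $C$ \emph{global} if $G(g)A\in\Ainv(C)$ for all
$g\in\Gsub$. Let $\sigma_3=\operatorname{diag}(1,-1)$, and expand at infinity
\[
 \widehat F=I+\sum_{k=1}^{N+1}F_kz^{-k},\qquad
 V=\widehat F^{-1}\sigma_3\widehat F=\sigma_3+V_1z^{-1}+V_2z^{-2}+\cdots.
\]

\begin{lemma}\label{l:lax}
Let $A$ be global, let $h$ be a real polynomial of degree $d\le N$, and put
$G_s=G(e^{ish})$. Form $F$, $\widehat F$ and $V$ from the symbol $G_sA$, and
let $P$ be the polynomial part of $hV$. Then $F_k$ is differentiable in $s$ for
$k\le N+1-d$, and
\begin{equation}\label{lax}
 \partial_s\widehat F=ih\sigma_3\widehat F-i\widehat FP,\qquad
 \partial_sV=i[P,V]\qquad\text{through order }z^{-(N+1-d)}.
\end{equation}
Moreover $F_{G_sA}=G_sF_AY(s)$ on $D_-$, where $\partial_sY=-iYP$ and $Y(0)=I$.
The matrices $Y(s)^{\pm1}$ are entire functions of $z$ of finite order.
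\end{lemma}
\begin{proof}
It suffices to differentiate at $s=0$. Put $U(s)=U_{G_sA}$ and $U=U(0)$. The
Laurent polynomial $\widehat FP-h\sigma_3\widehat F=\widehat F(P-hV)$ is
$O(1/z)$, so \eqref{coef} gives $FP\equiv h\sigma_3F$. Since
$|G_s-I|\lesssim|s|\br z^d$ on $C$ for $|s|\le1$, dominated convergence shows
that $s^{-1}(T(G_sA)-T(A))U$ has a limit $p$ in $H_{1+d}$, with
\[
 p\equiv ih\sigma_3F\equiv iFP=A(iUP).
\]
Thus $p=T(A)(iUP)$. From $U(s)-U=-T(G_sA)^{-1}(T(G_sA)-T(A))U$ and
Lemma~\ref{l:cont} we obtain $\partial_sU=-iUP$ in $H_{1+d}$. Therefore
\begin{equation}\label{laxF}
 \partial_sF=ih\sigma_3F-iFP.
\end{equation}
For $0\le k\le N+1-d$, both $\lambda^kG_sEU(s)$ in $L^2$ and
$\lambda^{k-1}G_sEU(s)$ in $L^1$ are differentiable. So \eqref{laxF} holds on
$D_-$, and the expansion \eqref{expand} of $F-I=\pp_-(G_sEU(s))$ may be
differentiated term by term up to that order. This gives the first identity in
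\eqref{lax}. The second follows from
$\partial_sV=[V,\widehat F^{-1}\partial_s\widehat F]$.

The coefficients of $P$ are continuous in $s$ by Lemma~\ref{l:cont}, and
$\operatorname{tr}P=0$. Hence $Y(s)$ is entire, has determinant one, and has
order at most $d$. Finally, $G_sF_AY(s)$ and $F_{G_sA}$ both solve
\eqref{laxF} with the same initial value.
\end{proof}

If $A$ is $\kappa$-real and $h=z$, then by Lemma~\ref{l:factor}
\begin{equation}\label{P1}
 P=z\sigma_3+V_1,\qquad
 V_1=[\sigma_3,F_1]=\begin{pmatrix}0&\kappa\bar q\\-q&0\end{pmatrix},
 \qquad q=q_A(s).
\end{equation}

\begin{proposition}\label{p:nls}
Let $N\ge2$, and let $A$ be global and $\kappa$-real. Then
$q(t,x)=q_{G(e^{itz^2})A}(x)$ solves \eqref{nls} with $q_0=q_A$. For
$j+2k\le N$, the derivative $\partial_x^j\partial_t^kq$ is continuous, and is a
fixed polynomial in the entries of $F_1,\dots,F_{N+1}$ for the symbol
$G(e^{ixz+itz^2})A$.
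\end{proposition}
\begin{proof}
By \eqref{lax}, $\partial_xF_l$ is a polynomial in the entries of
$F_1,\dots,F_{l+1}$ when $l\le N$, and $\partial_tF_l$ is a polynomial in those
of $F_1,\dots,F_{l+2}$ when $l\le N-1$. All the $F_l$ are continuous by
Lemma~\ref{l:cont}, so the second assertion follows by induction.

The polynomials $P$ for $x$ and $t$ are $z\sigma_3+V_1$ and
$z^2\sigma_3+zV_1+V_2$. Comparing coefficients in \eqref{lax} gives
\[
 \partial_xV_1=i[\sigma_3,V_2],\qquad
 \partial_xV_2=i[\sigma_3,V_3]+i[V_1,V_2],\qquad
 \partial_tV_1=i[\sigma_3,V_3].
\]
The first relation and $V^2=I$ yield
$V_2=-\frac i2\sigma_3\partial_xV_1-\frac12\sigma_3V_1^2$. The off-diagonal
part of $\partial_tV_1=\partial_xV_2-i[V_1,V_2]$ is then
$\partial_tV_1=-\frac i2\sigma_3\partial_x^2V_1-i\sigma_3V_1^3$. By
\eqref{P1}, its lower left entry is \eqref{nls}.
\end{proof}

\subsection{Independence of the representing symbol}
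We shall use Liouville's theorem in this form: \emph{an entire matrix function
of finite order that tends to $I$ as $z\to\infty$ in $\Pi$ equals $I$.} Indeed,
the Phragm\'en--Lindel\"of principle bounds it in the remaining strip.

\begin{proposition}\label{p:indep}
Let $A$ and $B$ be global $\kappa$-real symbols, possibly on different
contours, with $q_A=q_B$. Let $G=G(g)$, where either $g\in\Gsub$, or
$g=r_\zeta$ with $\zeta$ exterior to both contours and $GA$, $GB$ global. Then
$q_{GA}=q_{GB}$.
\end{proposition}
\begin{proof}
First, $\Lambda=F_BF_A^{-1}$ is diagonal on the common exterior. By \eqref{P1},
$A$ and $B$ have the same matrix $Y(x)$ for $h=z$. Hence
\[
 G(e_x)\Lambda G(e_x)^{-1}=F_{G(e_x)B}F_{G(e_x)A}^{-1}
\]
is bounded on $\Pi$ for each $x\in\R$. If $f$ is an off-diagonal entry of
$\Lambda$, then $e^{2ixz}f$ is therefore bounded on $\Pi$ for all real $x$. The
maximum principle gives
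$|f(z)|\le e^{-2|x|(|\Im z|-L)}\sup_{|\Im\lambda|=L}|f(\lambda)|$, so $f=0$.

Next, $F_{GA}=GF_AY_A$, where $Y_A^{\pm1}$ are entire of finite order if
$g\in\Gsub$, and rational with poles only at $\zeta,\bar\zeta$ if $g=r_\zeta$.
The first case is Lemma~\ref{l:lax}. In the second, \eqref{pole} shows that
$AU_{GA}=G^{-1}F_{GA}$ is congruent to a constant plus simple fractions at
$\zeta$ and $\bar\zeta$. By \eqref{inv}, $U_{GA}=U_AY_A$ with $Y_A$ of that
same form. Exchanging $A$ and $GA$ gives the claim for $Y_A^{-1}$.

Since $\Lambda$ commutes with $G$,
\[
 Y_A^{-1}Y_B=F_{GA}^{-1}\Lambda^{-1}F_{GB}.
\]
The right side is analytic in the common exterior and tends to $I$ in $\Pi$. So
the left side is entire and, by Liouville's theorem, equals $I$. Thus
$F_{GB}=\Lambda F_{GA}$. Repeating this step with the multiplier $e_x$ gives
$F_{G(e_x)GB}=\Lambda F_{G(e_x)GA}$. A diagonal factor tending to $I$ does not
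change the off-diagonal entries of $F_1$, so $q_{GA}=q_{GB}$.
\end{proof}

\subsection{Weyl functions and canonical symbols}
Write $\eta=\Im z$. A row $(\psi_1,\psi_2)$ that solves $\psi'=-i\psi P$, with
$P$ as in \eqref{P1}, has a ratio $m=\psi_2/\psi_1$ satisfying
\begin{equation}\label{ric}
 m'=2izm-i\kappa\bar q-iqm^2.
\end{equation}

\begin{lemma}\label{l:weyl}
Let $\norm q_{W^{2N+1,\infty}}\le R$. There are $\rho,c_*>1$, depending only on
$N$ and $R$, and a solution $m(x,z)$ of \eqref{ric} on $\R$, analytic in
$\Omega=\{|z|>\rho,\ |\eta|>|z|^{-N}\}$, such that for all $x$
\begin{equation}\label{weyl}
 |m|\le\frac12,\qquad
 \Bigl|m-\sum_{k=1}^{2N+1}c_kz^{-k}\Bigr|\le\frac{c_*}{|\eta||z|^{2N+1}},
 \qquad |c_k|\le c_*.
\end{equation}
If $\kappa=1$, then $m(0,\cdot)$ extends analytically to $\C\setminus\R$ with
$|m|<1$.
\end{lemma}
\begin{proof}
Put $c_1=\kappa\bar q/2$ and $2ic_{k+1}=c_k'+iq\sum_{j+l=k}c_jc_l$, so that
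$c_k\in W^{2N+2-k,\infty}$. The sum $\mu=\sum_{k\le2N+1}c_kz^{-k}$ solves
\eqref{ric} with an extra term $f$ on the right, where $|f|\le c|z|^{-2N-1}$.
Hence $v=m-\mu$ must solve
\[
 v'=\beta v-iqv^2-f,\qquad \beta=2iz-2iq\mu.
\]
The equation for $\mu$ gives
\begin{equation}\label{disc}
 (1-\kappa|\mu|^2)'=4\kappa\eta|\mu|^2+2(1-\kappa|\mu|^2)\Im(q\mu)+\theta,
 \qquad|\theta|\le2|\mu||f|.
\end{equation}
Consequently, on $\Omega$,
\[
 \Re\beta=-2\eta+\bigl(\log(1-\kappa|\mu|^2)\bigr)'+O(|\eta||z|^{-2}).
\]
Let $\eta>0$ and take $\rho$ large. Then
$|\exp\int_y^x\beta|\le2e^{-\eta(x-y)}$ for $y\le x$. Consider
\[
 v\longmapsto-\int_{-\infty}^x e^{\int_y^x\beta}\,(iqv^2+f)(y)\,dy
\]
on the ball of radius $\delta=4c|z|^{-2N-1}/\eta$ in $L^\infty(\R)$. It sends
$0$ to a function of norm at most $\delta/2$, and its Lipschitz constant is at
most $4R\delta/\eta=O(1/|z|)$. So it has a fixed point, which is analytic in
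$z$ as the locally uniform limit of its iterates. This proves \eqref{weyl}.

For $\kappa=1$ we use Weyl's disc argument. Let $m_\ell$ solve \eqref{ric} with
$m_\ell(-\ell)=0$. By \eqref{disc} with $f=0$, we have $|m_\ell|<1$ for all
$x\ge-\ell$ and $\eta>0$. The difference $m-m_\ell$ solves a linear equation
with coefficient $2iz-iq(m+m_\ell)$, so $m_\ell(0,z)\to m(0,z)$ for large
$\eta$. By Vitali's theorem and the maximum principle, the limit maps the upper
half-plane analytically into the unit disc. It agrees with $m(0,\cdot)$ on the
connected set $\Omega\cap\{\eta>0\}$.

For $\eta<0$, both arguments are run from the right instead of the left.
\end{proof}

Let $\mathcal W_R$ be the set of analytic functions $m$ on $\Omega$ that
satisfy \eqref{weyl} with some constants $c_k$ and, if $\kappa=1$, extend
analytically to $\C\setminus\R$ with $|m|<1$. Let $C_R$ be the contour with
$\omega(x)=c\br x^{1-N}$, where $c$ is so large that
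$\overline{D_-}\subset\Omega$. The \emph{canonical symbol} of
$m\in\mathcal W_R$ is
\[
 M=\begin{pmatrix}1&m\\ \kappa\bar m&1\end{pmatrix}.
\]

\begin{lemma}\label{l:canon}
For $m\in\mathcal W_R$ we have $M\in\Ainv(C_R)$ and $F_M=M$. If $\kappa=1$,
then $M$ satisfies {\rm(i)} and {\rm(ii)} for every admissible contour. If
$m=m(0,\cdot)$ comes from $q$ as in Lemma~\ref{l:weyl} and $M$ is global, then
$q_M=q$.
\end{lemma}
\begin{proof}
Let $C=C_R$ or, if $\kappa=1$, let $C$ be any admissible contour. On
$\overline{D_-}$ we have $|\eta|\gtrsim|z|^{1-N}$, so \eqref{weyl} gives
$m=\sum_{k\le N+1}c_kz^{-k}+O(z^{-N-2})$ there. Thus $M$ is a symbol, with
\begin{equation}\label{Mplus}
 M_+=I+\sum_{k=1}^{N+1}B_k(z-z_0)^{-k}
\end{equation}
chosen to match this expansion. Since $|m|<1$, the matrix $M^{-1}$ is bounded
and analytic on $D_-$, and is likewise a symbol. Both $M^{\pm1}$ multiply
$H_-$, so $Mu\equiv p$ if and only if $M^{-1}p\equiv u$. That is,
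$T(M)^{-1}=T(M^{-1})$. As $M\equiv I$, we get $U_M=I$ and $F_M=M$. For
$\kappa=1$, the same $M_+$ serves on all smaller contours, which gives (ii).

Now let $Y^q$ solve $\partial_xY^q=-iY^qP$, $Y^q(0)=I$, with $P$ formed from
$q$ as in \eqref{P1}. It is $\kappa$-real and entire of finite order. By
\eqref{ric}, the first row of the $\kappa$-real matrix $G(e_x)MY^q(x)$ is
\[
 \exp\Bigl(i\int_0^xq(y)m(y,z)\,dy\Bigr)\,\bigl(1,\ m(x,z)\bigr),
\]
so this matrix tends to $I$ in $\Pi$. So does $F_{G(e_x)M}=G(e_x)MY(x)$.
Liouville's theorem gives $Y(x)^{-1}Y^q(x)=I$ for all $x$. The two differential
equations therefore coincide, and $q_M=q$.
\end{proof}

\section{The defocusing flow}\label{s:def}
In this section $\kappa=1$. We write $(a,b)$ for the first row of $F_A$, and
put $m=b/a$ and $\Delta=\det F_A=a\bar a-b\bar b$.

\subsection{The Schur property}
\begin{lemma}\label{l:contour}
If $A$ satisfies {\rm(ii)}, then $F_A$ does not depend on the compatible
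contour. It is thus analytic and invertible on $\C\setminus\R$. Moreover,
$F_A=I+O(1/z)$ on $\overline{D_-}$ for every compatible contour.
\end{lemma}
\begin{proof}
Let $C$ and $\widetilde C$ be compatible, with $\widetilde\omega\le\omega/2$. A
point $z$ of either contour is at distance $\gtrsim\br z^{1-N}$ from the other.
By \eqref{point}, restriction is therefore bounded from $H_1(C)$ to
$H_{N+1}(\widetilde C)$. The Cauchy integrals of $Eu$ over $C$ and
$\widetilde C$ agree on $\widetilde D_+\cup D_-$ when $u$ is a simple fraction,
by Cauchy's theorem, and hence for all $u\in H_1(C)$. So the two contours give
the same $U_A$ and the same $F_A$. Any two compatible contours have a common
smaller one of this kind. Finally, the remainder in \eqref{coef}, formed on
$\widetilde C$, is $O(|z|^{-N-1+(N-1)/2})$ on $\overline{D_-}$ by
\eqref{point}.
\end{proof}

\begin{lemma}\label{l:schur}
Under {\rm(i)} and {\rm(ii)}, condition {\rm(iii)} holds if and only if
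$|b|<|a|$ on $\C\setminus\R$.
\end{lemma}
\begin{proof}
Let $G=G(r_\zeta)$, $F=F_A$, $\delta=\zeta-\bar\zeta$, and put
$p_1=(1,0)^{\mathsf T}/(z-\bar\zeta)$, $p_2=(0,1)^{\mathsf T}/(z-\zeta)$. For
$p\in H_n$ and $\varphi=AT(A)^{-1}p-p\in H_-$, formula \eqref{pole} gives
\[
 G^{-1}T(GA)T(A)^{-1}p
 =p+\delta\varphi_1(\zeta)p_1-\delta\varphi_2(\bar\zeta)p_2.
\]
For $p=c/(z-\xi)$ we have $\varphi=(F(z)F(\xi)^{-1}-I)c/(z-\xi)$ by
\eqref{inv}. Taking the determinant on the span of $p_1$ and $p_2$,
\begin{align*}
 \tau_A(r_\zeta)&=\det\begin{pmatrix}
 (F(\zeta)F(\bar\zeta)^{-1})_{11}&\delta(F'F^{-1})_{12}(\zeta)\\
 -\delta(F'F^{-1})_{21}(\bar\zeta)&(F(\bar\zeta)F(\zeta)^{-1})_{22}
 \end{pmatrix}\\
 &=\frac{(|a|^2-|b|^2)^2-4(\Im\zeta)^2|ab'-a'b|^2}{|\Delta|^2},
\end{align*}
where the last line is evaluated at $\zeta$. If $|b|<|a|$, this is nonnegative
by the Schwarz--Pick inequality $2|\Im\zeta||m'|\le1-|m|^2$.

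Conversely, (iii) forces $m'=0$ wherever $|m|=1$. The meromorphic function $m$
tends to $0$ in $\Pi$. If $|m|=1$ at some point, then $m$ is nonconstant on
that half-plane, so the level set $|m|=1$ accumulates at the point and $m'$
vanishes identically, a contradiction. By connectedness $|m|<1$ everywhere, and
$a$, $b$ have no common zero.
\end{proof}

\subsection{A vanishing lemma}
The next lemma gives both the invertibility of $T(GA)$ and the invariance of
the class $\Ad$.

\begin{lemma}\label{l:pos}
Let $A\in\Ad$, let $C$ be compatible with $A$, and let $G=G(g)$ with
$g\in\Greal(C)$. If $u=Ju\in H_1$ and $\varphi=GAu\in\C^2+H_-$, then
$\gamma=\varphi_1\varphi_2/\Delta$ has nonnegative real part on the upper
component of $D_-$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:contour}, $F_A^{\pm1}$ are bounded on $\overline{D_-}$, so
$F_AH_1$ is closed in $\br zL^2$. By \eqref{inv}, $AT(A)^{-1}$ maps simple
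fractions into this space, and hence maps all of $H_1$ into it. Thus $Au=F_Aw$
with $w=Jw\in H_1$. The factors $g^{\pm1}$ cancel in $\gamma$, and on $C$
\begin{equation}\label{gamma}
 \gamma=\frac{(w_1+mw_2)(\bar mw_1+w_2)}{1-m\bar m}.
\end{equation}
Let $C^+$ be the upper half of $C$, run from left to right. For $\zeta$ above
$C^+$, Cauchy's formula gives
\[
 \gamma(\zeta)=\int_{C^+}\gamma(z)\,
 \frac{\Im\zeta}{\pi(z-\zeta)(z-\bar\zeta)}\,dz.
\]
We claim that this integral, with $\gamma$ given by \eqref{gamma}, has
nonnegative real part for every $w=Jw\in H_1$.

The integral is continuous in $w$, so we may assume that $w=Jw$ is a finite sum
of simple fractions. By dominated convergence we may also replace $m(z)$ and
$\bar m(z)$ by $m(z+i\epsilon)$ and $\bar m(z+i\epsilon)$. By
Lemmas~\ref{l:contour} and~\ref{l:schur}, these two functions are analytic on
the closed upper half-plane, and their suprema there are less than one. We can
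therefore move $C^+$ to $\R$. There the kernel is the positive Poisson kernel,
and $w_2=\overline{w_1}$. Where $w_1\ne0$, the expression \eqref{gamma} equals
\[
 |w_1|^2\,\frac{(1+\xi_1)(1+\xi_2)}{1-\xi_1\xi_2}
 =2|w_1|^2\Bigl(\frac{1-\xi_1}{1+\xi_1}+\frac{1-\xi_2}{1+\xi_2}\Bigr)^{-1},
 \qquad \xi_1=\frac{mw_2}{w_1},\quad \xi_2=\frac{\bar mw_1}{w_2}.
\]
Since $|\xi_1|,|\xi_2|<1$, its real part is positive.
\end{proof}

\begin{proposition}\label{p:def}
Let $A\in\Ad$, $g\in\Greal$ and $G=G(g)$. Then $GA\in\Ainv(C)$ for every
compatible $C$ with $g\in\Greal(C)$, and $GA\in\Ad$.
\end{proposition}
\begin{proof}
Suppose $GA\notin\Ainv(C)$, and take $u$ as in \eqref{kernel}. One of $u+Ju$
and $i(u-Ju)$ again has a nonzero coefficient $c$, so we may assume $u=Ju$.
Then $c=(c_1,\bar c_1)$ with $c_1\ne0$, and
\[
 \gamma(iy)=-|c_1|^2y^{-2}+O(y^{-3})\qquad(y\to+\infty).
\]
This contradicts Lemma~\ref{l:pos}. Hence $GA\in\Ainv(C)$. It follows that $GA$
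satisfies (i) and (ii), with analytic part $GA_+$, on any compatible contour
that leaves the zeros and poles of $g$ outside.

Let $(\tilde a,\tilde b)$ be the first row of $F_{GA}$. For $|\theta|=1$, apply
Lemma~\ref{l:pos} to $u=U_{GA}(\theta,\bar\theta)^{\mathsf T}$. Now
$\gamma\to1$ in $\Pi$, so by the open mapping theorem $\gamma$ has no zeros in
the upper component of $D_-$. As $\varphi_2=\bar\varphi_1$, the function
$\varphi_1=\theta\tilde a+\bar\theta\tilde b$ has no zeros in either component.
Since $\theta$ is arbitrary, $|\tilde a|\ne|\tilde b|$ on $D_-$, and
$F_{GA}\to I$ forces $|\tilde b|<|\tilde a|$. The contour may be taken
arbitrarily close to $\R$, so Lemma~\ref{l:schur} gives (iii).
\end{proof}

\subsection{Proof of Theorems \ref{t1} and \ref{t2} for $\kappa=1$}
By Proposition~\ref{p:def}, $\Greal$ acts on $\Ad$, and each $A\in\Ad$ is
global on every compatible contour. By Lemma~\ref{l:contour}, $q_A$ does not
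depend on that contour. Proposition~\ref{p:indep}, used on sufficiently small
contours, shows that $q_A=q_B$ implies $q_{G(g)A}=q_{G(g)B}$ for each generator
$g$ of $\Greal$, and hence for all $g$. The action therefore descends to
$\mathcal Q_{N,d}$, and Proposition~\ref{p:nls} completes the proof of
Theorem~\ref{t1}.

By Lemmas~\ref{l:canon} and~\ref{l:schur}, the canonical symbol $M$ of any
$m\in\mathcal W_R$ lies in $\Ad$, so it is global. If $m$ comes from
$q\in W^{2N+1,\infty}$, then $q=q_M\in\mathcal Q_{N,d}$. \qed

\section{The focusing flow}\label{s:foc}
In this section $\kappa=-1$.

\subsection{A vanishing lemma}
\begin{proposition}\label{p:foc}
If $A\in\Ainv(C)$ is $(-1)$-real and $g\in\Greal(C)$, then $G(g)A\in\Ainv(C)$.
\end{proposition}
\begin{proof}
Suppose not. Put $G=G(g)$, and take $u$, $\varphi$ and $c$ as in
\eqref{kernel}. The matrix $\Theta=(\varphi,J\varphi)=GA(u,Ju)$ has columns in
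$H_-$, and
\[
 \Theta=(c,Jc)/z+O(z^{-2})\quad\text{on }\Pi,\qquad \det(c,Jc)=-|c|^2\ne0.
\]
So $\Theta(\zeta)$ is invertible whenever $|\Im\zeta|$ is large. By
\eqref{pole} and \eqref{char},
\[
 T(GA)\frac{(u,Ju)}{z-\zeta}=\frac{\Theta(\zeta)}{z-\zeta}.
\]
The range of $T(GA)$ on $H_1$ thus contains all simple fractions with large
$|\Im\zeta|$, and is dense. A Fredholm operator of index zero with dense range
is injective. This contradicts $T(GA)u=0$.
\end{proof}

\subsection{Proof of Theorems \ref{t1} and \ref{t2} for $\kappa=-1$}
By Proposition~\ref{p:foc}, every $A\in\Af$ is global on its own contour, so
$\Gsub$ acts on $\Af$. By Proposition~\ref{p:indep} the action descends to
$\mathcal Q_{N,f}$, and Proposition~\ref{p:nls} completes the proof of
Theorem~\ref{t1}. By Lemma~\ref{l:canon}, the canonical symbol $M$ of any
$m\in\mathcal W_R$ lies in $\Af$, so it is global. If $m$ comes from
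$q\in W^{2N+1,\infty}$, then $q=q_M\in\mathcal Q_{N,f}$. \qed

\section{Global dynamics in the modulation space}\label{s:global}
Now let $N=2$, with either sign. For $v\in W^{5,\infty}$, let $Q[v](t,x)$ be
the solution given by Theorems~\ref{t1} and~\ref{t2}.

\subsection{Uniform spectral estimates}
\begin{proposition}\label{p:bound}
For all $T,R<\infty$, the norm $\norm{Q[v](t,\cdot)}_{W^{2,\infty}}$ is bounded
uniformly for $|t|\le T$ and $\norm v_{W^{5,\infty}}\le R$.
\end{proposition}
\begin{proof}
The multiplier $e_y$ acts as translation by $y$, and the group is commutative.
So $Q[v](t,x+y)=Q[v(\cdot+y)](t,x)$, and it is enough to bound the derivatives
at $x=0$. By Proposition~\ref{p:nls}, it is enough to bound
$F_k(G(e^{itz^2})M)$ for $k\le3$, $|t|\le T$ and $m\in\mathcal W_R$.

Take any sequence $(t^\nu,m^\nu)$ of such pairs. By Montel's theorem we may
pass to a subsequence along which $t^\nu\to t$, the coefficients $c_k^\nu$
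converge, and $m^\nu\to m$ locally uniformly on $\Omega$, or on $\C\setminus\R$
if $\kappa=1$. The limit belongs to $\mathcal W_R$; for $\kappa=1$ the maximum
principle keeps $|m|<1$ strict. Its canonical symbol is therefore global on
$C_R$. By \eqref{weyl} and \eqref{Mplus}, Lemma~\ref{l:cont} applies, and the
$F_k$ converge along the subsequence. Hence they are bounded.
\end{proof}

\subsection{Uniqueness}
\begin{lemma}\label{l:unique}
Two classical solutions of \eqref{nls} on $[-T,T]\times\R$ with the same
initial value coincide if they and their first $x$-derivatives are bounded.
\end{lemma}
\begin{proof}
Let $B$ bound the two solutions, and let $w$ be their difference. Then
$\partial_t|w|^2=-\partial_x\Im(\bar ww_x)+\theta$ with
$|\theta|\le6B^2|w|^2$. The weight $\phi=e^{-\br x/\ell}$ satisfies
$|\phi'|\le\phi/\ell$ and $\int\phi\le2\ell$. Integrating by parts, we find
that $\mathcal E(t)=\int\phi|w|^2\,dx$ obeys
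\[
 \mathcal E(t)\le\Bigl|\int_0^t\bigl((6B^2+1)\mathcal E
 +2\ell^{-1}\norm{w_x}_\infty^2\bigr)\,dt'\Bigr|.
\]
Gronwall's inequality gives $\mathcal E(t)=O(1/\ell)$. Let $\ell\to\infty$.
\end{proof}

\subsection{Global continuation}
We use three standard properties of the spaces $X_s$, $s\ge0$; see
\cite{BGOR,BO}.
\begin{enumerate}
\item[(M1)] $W^{j+2,\infty}\hookrightarrow X_j\hookrightarrow C_b^j$ for
integers $j\ge0$, and $\partial_x^2:X_{s+2}\to X_s$ is bounded.
\item[(M2)] $\norm{fg}_s\lesssim\norm f_s\norm g_0+\norm f_0\norm g_s$, and
$\norm{\bar f}_s=\norm f_s$.
\item[(M3)] $e^{it\partial_x^2/2}$ is a strongly continuous group on $X_s$,
with norm bounded on compact time intervals.
\end{enumerate}
The first follows from Bernstein's inequalities on each block. The second holds
because Fourier supports add under products. For the third, on the $k$th block
the propagator is a phase and a translation times a smooth multiplier
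independent of $k$, and finite block sums are dense.

\begin{proof}[Proof of Theorem~\ref{t3}]
By (M1)--(M3), Picard iteration of Duhamel's formula gives a maximal solution
$q\in C(I;X_s)\cap C^1(I;X_{s-2})$, whose $X_s$ norm is unbounded near any
finite endpoint of $I$. By (M1) it is classical and $q_0\in W^{5,\infty}$.
Proposition~\ref{p:bound} and Lemma~\ref{l:unique} show that $q=Q[q_0]$ on $I$.
Using (M1) again, $\norm{q(t)}_0\le B$ on $I\cap[-T,T]$, where $B$ depends only
on $T$ and on the bound $R$ for $\norm{q_0}_s$. Then (M2) and (M3) give
\[
 \norm{q(t)}_s\le c\norm{q_0}_s
 +cB^2\Bigl|\int_0^t\norm{q(t')}_s\,dt'\Bigr|,\qquad c=c(s,T).
\]
Gronwall's inequality bounds $\norm{q(t)}_s$ in terms of $s$, $T$ and $R$, so
$I=\R$. The cubic term is Lipschitz on balls of $X_s$, and Gronwall's
inequality for the difference of two solutions gives the Lipschitz estimate.

Lemma~\ref{l:unique} gives the uniqueness statement, and with it the group law
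and the commutation with translations. Continuity in $t$ and the Lipschitz
estimate make the group jointly continuous. Finally, (M1) shows that
$C_b^\infty=\bigcap_jX_j$ as Fr\'echet spaces. This gives persistence and
continuous dependence in $C_b^\infty$, and repeated differentiation of
\eqref{nls} gives smoothness in time.
\end{proof}

\end{document}
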